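\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[An elementary proof of the comparison theorem]{An elementary proof of the comparison theorem for the maximum eigenvalue of a random symmetric matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
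\subjclass[2020]{15B52, 60B20}
\keywords{Comparison theorem, matrix concentration, trace inequality}

\begin{abstract}
Tropp recently bounded the maximum eigenvalue of a sum of independent random
self-adjoint matrices in terms of the Gaussian matrix with the same mean and
covariance. His argument rests on Stahl's theorem, the former BMV conjecture.
This paper proves the same bounds, with the same hypotheses and constants,
without Stahl's theorem. In its place stand two sum-of-squares identities for
the derivatives of a matrix square root. They follow in under a page from the
product rule and the cyclicity of the trace. Beyond basic calculus, linear algebra,
and probability, the only result quoted is the Gaussian concentration inequality.
\end{abstract}

\maketitle

\section{Main results}

Gaussian matrices are the random matrices that we understand best, so it is
useful to reduce other models to the Gaussian case.
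Tropp~\cite[Thm.~1.1]{Tro26} found such a reduction for the maximum eigenvalue
of an independent sum. It asks only for a one-sided bound on the summands,
and it has applications to random graphs, quantum information, covariance
estimation, and sparse dimension reduction.

The probabilistic part of his proof is a short exchange argument. The depth lies
in an imported result, Stahl's theorem~\cite{Sta13}, which settled a conjecture
that had been open since 1975. This paper removes that dependence.
The exchange argument needs just two differential inequalities for the trace
exponential, and we obtain both by differentiating the equation $T^2=C^2+\eps I$.
The proof does not construct a representing measure, and it uses no complex
analysis, Fourier analysis, or eigenvalue perturbation theory.

\subsection{The independent sum and its Gaussian proxy}

Let $\Sym_d$ be the real linear space of $d\times d$ self-adjoint matrices, with
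either real or complex entries. Let $W_1,\dots,W_n$ be independent random
elements of $\Sym_d$ with $\E\|W_i\|^2<\infty$, and set
\[
Y\coloneqq\sum_{i=1}^n W_i .
\]
The \emph{Gaussian proxy} of $Y$ is a Gaussian random element $Z$ of $\Sym_d$
that has the same mean and covariance as $Y$. Three of its statistics enter the result:
\begin{equation}\label{eq:stats}
\mu\coloneqq\E\lmax(Z),\qquad
\phi\coloneqq\E\lmax(Z-\E Z),\qquad
\sigma_*^2\coloneqq\sup_{\|u\|=1}\Var(u^*Zu).
\end{equation}
In the terminology of~\cite{Tro26}, $\phi$ is the \emph{matrix fluctuation} and
$\sigma_*^2$ is the \emph{weak variance}. Jensen's inequality gives $\phi\ge0$.

\subsection{Comparison: Maximum eigenvalue}

Here is the theorem that we prove.

\begin{theorem}[Comparison: Maximum eigenvalue; Tropp]\label{thm:main}
In the setting above, suppose that a number $R>0$ satisfies
\[
\lmax(W_i-\E W_i)\le R\quad\text{almost surely, for $i=1,\dots,n$.}
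\]
Then
\begin{equation}\label{eq:expect}
\E\lmax(Y)\le\mu+\sqrt{\left(\tfrac13R\phi+\sigma_*^2\right)\cdot2\log d}+\tfrac13R\log d ,
\end{equation}
and, for every $s\ge0$,
\begin{equation}\label{eq:tail}
\Prob{\lmax(Y)\ge\mu+\sqrt{\left(\tfrac13R\phi+\sigma_*^2\right)\cdot2s}+\tfrac13Rs}\le d\,\e^{-s}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof}. The condition $R>0$ is implicit
in~\cite{Tro26}. The hypothesis cannot hold with $R<0$, and $R=0$ forces each
summand to be constant. In that case \eqref{eq:expect} is trivial, while
\eqref{eq:tail} needs a strict inequality inside the event and is then trivial too.

\subsection{Trace exponential: Two differential inequalities}

The next statement does the job of Stahl's theorem.

\begin{proposition}[Trace exponential: Differential inequalities]\label{prop:diff}
For $A,H\in\Sym_d$, define $f(t)\coloneqq\Tr\e^{A+tH}$ on the real line. Then
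\begin{enumerate}
\item[(a)] $f'''\le Rf''$ for every number $R\ge\lmax(H)$;
\item[(b)] $f''$ is convex.
\end{enumerate}
\end{proposition}

The elementary proof of this proposition, in Section~\ref{sec:diff}, is the
contribution of the paper.

\subsubsection{Remarks}

Part (a) bounds the trace exponential above by a quadratic, and we apply it to a
summand of $Y$. Part (b) bounds the even part of the trace exponential below by a
quadratic, and we apply it to the matching Gaussian summand. Equality holds in (a)
when $H=RI$. This sharpness is the reason that no constants are lost.

The resulting exchange inequality (Proposition~\ref{prop:one}) is identical
to~\cite[Prop.~4.6]{Tro26}, which is the only point where Stahl's theorem enters
the proofs in that paper. Hence Tropp's corollaries on unbounded summands, the
minimum eigenvalue, and the spectral norm become independent of Stahl's theorem.
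So does his martingale inequality~\cite[Thm.~5.2]{Tro26}.

\subsection{Related work}

\subsubsection{Gaussian comparison}

Brailovskaya \& van Handel~\cite{BvH24} compared the spectrum of an independent sum
with that of its Gaussian proxy, and~\cite{Tro26b} gives another route to their
results. Those estimates are two-sided, but they call for control on the spectral
norms of the summands, and they do not contain Theorem~\ref{thm:main}.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite{Tro26}. Section~\ref{sec:proof} is a condensed version of its probabilistic
part. In particular, it is Tropp's idea to run Lindeberg's exchange
method~\cite{Cha06} on the trace exponential, to inflate the Gaussian summands
slightly, and to finish with Gaussian concentration. The closing calculation is the
usual one for Bernstein's inequality~\cite[Ch.~2]{BLM13}.

\subsubsection{Stahl's theorem}

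Stahl proved that the function $f$ in Proposition~\ref{prop:diff} can be written as
$f(t)=\int\e^{t\lambda}\dd\nu(\lambda)$ for a positive measure $\nu$ on
$[\lambda_{\min}(H),\lmax(H)]$. The proposition is an immediate consequence.
The original proof, streamlined by Eremenko~\cite{Ere15}, takes place on the Riemann
surface of the eigenvalues of a matrix pencil. Hein\"avaara~\cite{Hei25} derived the
theorem from his tracial joint spectral measures. Recent constructions by
Dinh, Le \& Vuong~\cite{DLV26} and by P\u{a}unescu, R\u{a}dulescu \& Thom~\cite{PRT26}
obtain positive measures from the part of the spectrum of a pencil that lies in a
complex half-plane. All of these works establish much more than
Theorem~\ref{thm:main} requires. We neither use nor reprove their results.

\subsubsection{Low-order derivatives of trace functions}

The closest precedent for Section~\ref{sec:diff} is an earlier paper of
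Hein\"avaara~\cite{Hei22}. He showed that $t\mapsto\Tr\psi(A+tH)$ has a nonnegative
fourth derivative whenever $\psi$ does, which includes
Proposition~\ref{prop:diff}(b). We borrow his reduction to shifts of a
piecewise cubic function. To treat that function, he expands the fourth derivative in
divided differences, sorts the terms by the signs of four eigenvalues, assembles the
groups into squares, and deals separately with the points where $A+tH$ is singular.
The identity~\eqref{eq:sos4} replaces this analysis with three lines.

The same paper has a theorem about third derivatives in positive-semidefinite
directions. In terms of Stahl's measure, it yields $\int(R-\lambda)^3\dd\nu\ge0$.
Proposition~\ref{prop:diff}(a) is the different inequality
$\int\lambda^2(R-\lambda)\dd\nu\ge0$, for which we know no earlier elementary proof.
To our knowledge, the identities~\eqref{eq:sos2} and~\eqref{eq:sos4} are new.

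\subsection{Notation}

We write $I$ for the identity matrix, $x_+\coloneqq\max\{x,0\}$, and \emph{psd} for
positive semidefinite. Scalar functions act on $\Sym_d$ through the spectral theorem.
Primes and dots both indicate derivatives in $t$. For matrices,
$[L,M]\coloneqq LM-ML$ and $\{L,M\}\coloneqq LM+ML$. The trace applies to the whole
product that follows it. By cyclicity,
\begin{equation}\label{eq:cyclic}
\Tr L[M,N]=\Tr\,[L,M]N .
\end{equation}

\section{Gaussian random matrices}\label{sec:gauss}

Means, covariances, and Gaussian distributions on $\Sym_d$ are defined as on any
finite-dimensional real linear space. Thus, two centered random matrices $W$ and $X$
with the same covariance satisfy
\begin{equation}\label{eq:match}
\E q(W)=\E q(X)\quad\text{for each real quadratic form $q$ on $\Sym_d$.}
\end{equation}
Covariances add over independent sums. A centered Gaussian matrix has the distribution
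of a finite sum $\sum_k\gamma_kM_k$, where the $M_k\in\Sym_d$ are fixed and the
$\gamma_k$ are independent standard normal variables. In particular, its distribution
is symmetric. We need one textbook inequality~\cite[Thm.~5.5]{BLM13}.

\begin{fact}[Gaussian concentration]\label{fact:conc}
Let $\gamma$ be a standard normal vector in $\R^m$, and let $h:\R^m\to\R$ be
$L$-Lipschitz for the Euclidean norm. For all $\theta\in\R$,
\[
\log\E\e^{\theta h(\gamma)}\le\theta\E h(\gamma)+\tfrac12\theta^2L^2 .
\]
\end{fact}

\section{Differential inequalities for the trace exponential: Proof}\label{sec:diff}

\subsection{Overview of the proof}

The exponential is a positive mixture of shifts of the function $x_+^3$, and $2x_+^3$
is the limit of $(x^2+\eps)^{3/2}+x^3$ as $\eps\downarrow0$. Both parts of
Proposition~\ref{prop:diff} can be phrased as convexity statements, which survive
mixtures and limits. So it is enough to study the last function. Its advantage is that
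$(x^2+\eps)^{1/2}$ solves a quadratic equation, which is easy to differentiate even
when the variables do not commute.

\subsection{Step 1: Two sums of squares}

Fix $A,H\in\Sym_d$ and $\eps>0$. For $t\in\R$, define
\[
C\coloneqq A+tH\qquad\text{and}\qquad T\coloneqq(C^2+\eps I)^{1/2}.
\]
The matrix $T$ is positive definite. It is a smooth function of $t$, because the square
root is smooth on positive-definite matrices, and its derivatives are self-adjoint.

\begin{proposition}[Square root: Sums of squares]\label{prop:sos}
Let $B$ be a fixed real linear combination of $I$ and $H$. Then
\begin{align}
\big(\Tr B(T^3+C^3)\big)''&=3\Tr B(\dot T+H)\,T\,(\dot T+H);\label{eq:sos2}\\
\big(\Tr(T^3+C^3)\big)''''&=9\Tr\ddot T\,T\,\ddot T.\label{eq:sos4}
\end{align}
\end{proposition}

\begin{proof}
Differentiate the relations $T^2=C^2+\eps I$ and $[C,T]=0$ once, and then again:
\begin{align}
\{T,\dot T\}&=\{C,H\}, & [H,T]&=[\dot T,C];\label{eq:d1}\\
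\{T,\ddot T\}+2\dot T^2&=2H^2, & [C,\ddot T]&=-2[H,\dot T].\label{eq:d2}
\end{align}
Set $K\coloneqq[T,[T,\ddot T]]+2[\dot T,[\dot T,T]]$. By the product rule,
\begin{equation}\label{eq:cube}
\begin{aligned}
(T^3)''&=(\ddot TT^2+T\ddot TT+T^2\ddot T)+2(\dot T^2T+\dot TT\dot T+T\dot T^2)\\
&=3\dot TT\dot T+\tfrac34\big\{T,\ \{T,\ddot T\}+2\dot T^2\big\}+\tfrac14K\\
&=3\dot TT\dot T+\tfrac32\{T,H^2\}+\tfrac14K .
\end{aligned}
\end{equation}
To check the second line, expand the brackets, using $[L,[L,M]]=L^2M-2LML+ML^2$.
The third line follows from~\eqref{eq:d2}.

The remainder $K$ is a sum of commutators, so $\Tr K=0$. We also have $\Tr HK=0$, because
\begin{align*}
\Tr H[T,[T,\ddot T]]&=\Tr\,[H,T][T,\ddot T]=\Tr\,[\dot T,C][T,\ddot T]\\
&=\Tr\,[\dot T,T][C,\ddot T]=-2\Tr\,[H,\dot T][\dot T,T]=-2\Tr H[\dot T,[\dot T,T]].
\end{align*}
The first and last equalities are~\eqref{eq:cyclic}. The second and fourth
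are~\eqref{eq:d1} and~\eqref{eq:d2}. The third combines~\eqref{eq:cyclic} with
$[C,[T,\ddot T]]=[T,[C,\ddot T]]$, which holds since $C$ and $T$ commute.

Therefore $\Tr BK=0$. Since $B$ commutes with $H$, the relations~\eqref{eq:cube}
and~\eqref{eq:d1} give
\begin{align*}
\Tr B(T^3)''&=3\Tr B(\dot TT\dot T+HTH);\\
\Tr B(C^3)''&=6\Tr BH^2C=3\Tr BH\{T,\dot T\}=3\Tr B(HT\dot T+\dot TTH).
\end{align*}
The sum of these two lines is~\eqref{eq:sos2}.

For~\eqref{eq:sos4}, we may ignore $\Tr C^3$, a polynomial in $t$ of degree at most three.
Take the trace of~\eqref{eq:cube}, and differentiate twice more, applying the first
relation in~\eqref{eq:d2} each time:
\begin{align*}
(\Tr T^3)''&=3\Tr T(\dot T^2+H^2);\\
(\Tr T^3)'''&=3\Tr\dot T\big(\dot T^2+H^2+\{T,\ddot T\}\big)=3\Tr(3\dot TH^2-\dot T^3);\\
(\Tr T^3)''''&=9\Tr\ddot T(H^2-\dot T^2)=\tfrac92\Tr\ddot T\{T,\ddot T\}=9\Tr\ddot TT\ddot T.\qedhere
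\end{align*}
\end{proof}

\subsection{Step 2: From the cube to the exponential}

\begin{proof}[Proof of Proposition~\ref{prop:diff}]
Fix $H$ and $R\ge\lmax(H)$, so that $B\coloneqq RI-H$ is psd. Call a function
$\psi:\R\to\R$ \emph{admissible} if, for all $A\in\Sym_d$ and $\delta>0$, the two functions
\begin{equation}\label{eq:adm}
t\mapsto\Tr B\psi(C)
\qquad\text{and}\qquad
t\mapsto\Tr\big(\psi(C+\delta H)-2\psi(C)+\psi(C-\delta H)\big)
\end{equation}
are convex, where $C=A+tH$. At each $t$, both expressions are finite linear
combinations of values of $\psi$, with points and coefficients that do not depend
on $\psi$. Hence admissibility is preserved by pointwise limits and by pointwise
convergent positive mixtures. It is also preserved by shifts $x\mapsto\psi(x-u)$,
which amount to replacing $A$ with $A-uI$.

The function $\psi(x)=(x^2+\eps)^{3/2}+x^3$ is admissible. Indeed, $\psi(C)=T^3+C^3$,
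and the right-hand sides of~\eqref{eq:sos2} and~\eqref{eq:sos4} are nonnegative because
$B$ and $T$ are psd. By~\eqref{eq:sos2}, the first function in~\eqref{eq:adm} is convex.
By~\eqref{eq:sos4}, $(\Tr\psi(C))''$ is convex, so its second difference with step
$\delta$ is nonnegative. That second difference is the second derivative of the other
function in~\eqref{eq:adm}.

Let $\eps\downarrow0$ to see that $x_+^3$ is admissible. Then so is
\[
\e^x=\frac16\int_{\R}(x-u)_+^3\,\e^u\dd u .
\]
Now take $\psi=\exp$ in~\eqref{eq:adm}. Since $f'(t)=\Tr H\e^{A+tH}$, the first function
is $Rf-f'$, and its convexity is~(a). The second function is
$f(t+\delta)-2f(t)+f(t-\delta)$. Divide it by $\delta^2$ and let $\delta\downarrow0$ to
obtain~(b).
\end{proof}

\section{Comparison for the maximum eigenvalue: Proof}\label{sec:proof}

We now deduce Theorem~\ref{thm:main}, following the plan of~\cite[Sec.~4]{Tro26}.
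For $r>0$, define the inflation factor $g(r)\ge1$ by
\begin{equation}\label{eq:g}
g(r)^2\coloneqq2\int_0^1(1-t)\,\e^{rt}\dd t=\sum_{k=0}^\infty\frac{2r^k}{(k+2)!}.
\end{equation}

\subsection{Step 1: Exchanging one summand}

\begin{proposition}[Comparison: One summand]\label{prop:one}
Let $W$ be a centered, square-integrable random element of $\Sym_d$ with $\lmax(W)\le r$
almost surely. Let $X$ be a centered Gaussian matrix with the same covariance.
For each fixed $A\in\Sym_d$,
\[
\E\Tr\e^{A+W}\le\E\Tr\e^{A+g(r)X}.
\]
\end{proposition}

\begin{proof}
Abbreviate $g\coloneqq g(r)$. For a fixed $H\in\Sym_d$, let $f(t)\coloneqq\Tr\e^{A+tH}$
and $q(H)\coloneqq f''(0)$. The function $q$ is a quadratic form, namely the Hessian of
the trace exponential at $A$.

If $\lmax(H)\le r$, then $\e^{-rt}f''(t)$ is nonincreasing by
Proposition~\ref{prop:diff}(a). Taylor's formula gives
\begin{equation}\label{eq:upper}
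\Tr\e^{A+H}=f(0)+f'(0)+\int_0^1(1-t)f''(t)\dd t\le\Tr\e^A+\Tr H\e^A+\tfrac12g^2q(H).
\end{equation}
For every $H$, Proposition~\ref{prop:diff}(b) implies $f''(t)+f''(-t)\ge2f''(0)$, so
\begin{equation}\label{eq:lower}
\frac{\Tr\e^{A+gH}+\Tr\e^{A-gH}}2=f(0)+\int_0^g(g-t)\,\frac{f''(t)+f''(-t)}2\dd t
\ge\Tr\e^A+\tfrac12g^2q(H).
\end{equation}
Average~\eqref{eq:upper} over $H=W$, which is centered, and~\eqref{eq:lower} over $H=X$,
which is symmetric. By~\eqref{eq:match},
\[
\E\Tr\e^{A+W}\le\Tr\e^A+\tfrac12g^2\E q(W)=\Tr\e^A+\tfrac12g^2\E q(X)\le\E\Tr\e^{A+gX}.\qedhere
\]
\end{proof}

\subsection{Step 2: Exchanging all of the summands}

Fix $\theta\in(0,3/R)$, and set $g\coloneqq g(\theta R)$. Let $X_i$ be a centered Gaussian
matrix with the covariance of $W_i$, chosen so that $W_1,\dots,W_n,X_1,\dots,X_n$ are
independent. Put $Z_0\coloneqq\sum_iX_i$. We may realize the proxy as $Z=\E Y+Z_0$.

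In the sum $\theta Y=\theta\E Y+\sum_i\theta(W_i-\E W_i)$, replace the terms
$\theta(W_i-\E W_i)$ by $g\theta X_i$ one at a time. Conditional on the other terms,
Proposition~\ref{prop:one} applies with $r=\theta R$, so no replacement decreases the
expected trace exponential. (The integrands are positive, so Tonelli's theorem justifies
the conditioning.) Since $\e^{\lmax(M)}\le\Tr\e^M\le d\,\e^{\lmax(M)}$ for $M\in\Sym_d$,
we obtain
\begin{equation}\label{eq:exchange}
\E\e^{\theta\lmax(Y)}\le\E\Tr\e^{\theta Y}\le\E\Tr\e^{\theta(\E Y+gZ_0)}
\le d\,\E\e^{\theta\lmax(\E Y+gZ_0)}.
\end{equation}

\subsection{Step 3: Gaussian concentration}

Represent $Z_0$ as $\sum_k\gamma_kM_k$, as in Section~\ref{sec:gauss}. Then
\[
\lmax(\E Y+gZ_0)=\sup_{\|u\|=1}\Big(u^*(\E Y)u+g\sum\nolimits_k\gamma_k\,u^*M_ku\Big)
\]
is a $g\sigma_*$-Lipschitz function of $\gamma$, because
$\sum_k(u^*M_ku)^2=\Var(u^*Zu)\le\sigma_*^2$. Its mean is at most $\mu+(g-1)\phi$,
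because $\E Y+gZ_0=Z+(g-1)Z_0$ with $g\ge1$, and $\lmax$ is subadditive.
Next, insert the bound $(k+2)!\ge2\cdot3^k$ into~\eqref{eq:g} to get
\[
g^2\le\frac1{1-\theta R/3}
\qquad\text{and hence}\qquad
g-1\le\frac{g^2-1}2\le\frac{\theta R/6}{1-\theta R/3}.
\]
Write $v\coloneqq\frac13R\phi+\sigma_*^2$. Together, \eqref{eq:exchange} and
Fact~\ref{fact:conc} yield
\begin{equation}\label{eq:mgf}
\log\E\e^{\theta(\lmax(Y)-\mu)}\le\log d+\theta(g-1)\phi+\tfrac12\theta^2g^2\sigma_*^2
\le\log d+\frac{v\theta^2}{2(1-\theta R/3)}.
\end{equation}

\subsection{Step 4: Expectation and tail bounds}

Given $\eta>0$, choose $\theta\coloneqq(\eta+R/3)^{-1}$. The right-hand side
of~\eqref{eq:mgf} becomes $\log d+\theta v/(2\eta)$. The inequalities of Jensen and
Markov now give
\begin{gather*}
\E\lmax(Y)\le\mu+\frac v{2\eta}+\Big(\eta+\frac R3\Big)\log d;\\
\Prob{\lmax(Y)\ge\mu+\frac v{2\eta}+\Big(\eta+\frac R3\Big)s}\le d\,\e^{-s}.
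\end{gather*}
The infimum of the first bound over $\eta>0$ is~\eqref{eq:expect}. When $v$ and $s$ are
positive, the choice $\eta=\sqrt{v/(2s)}$ turns the second bound into~\eqref{eq:tail}.
When $s=0$, the claim~\eqref{eq:tail} is trivial. When $v=0$ and $s>0$, each variable
$u^*Yu$ has variance zero, so $Y$ is almost surely constant. Then $\lmax(Y)=\mu<\mu+Rs/3$
almost surely, and the event in~\eqref{eq:tail} has probability zero.
Theorem~\ref{thm:main} is proved.\hfill\qed

\begin{thebibliography}{99}

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{BvH24}
T.~Brailovskaya and R.~van Handel.
Universality and sharp matrix concentration inequalities.
\emph{Geom. Funct. Anal.} 34 (2024).

\bibitem{Cha06}
S.~Chatterjee.
A generalization of the Lindeberg principle.
\emph{Ann. Probab.} 34 (2006).

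\bibitem{DLV26}
T.~H. Dinh, C.~T. Le, and T.~D. Vuong.
Positive planar measures for spectral pinching and the corrected BMV conjecture.
arXiv:2610.31851, 2026.

\bibitem{Ere15}
A.~Eremenko.
Herbert Stahl's proof of the BMV conjecture.
\emph{Sb. Math.} 206 (2015).

\bibitem{Hei22}
O.~Hein\"avaara.
Planes in Schatten-3.
arXiv:2207.12812, 2022.

\bibitem{Hei25}
O.~Hein\"avaara.
Tracial joint spectral measures.
\emph{Invent. Math.} 239 (2025).

\bibitem{PRT26}
L.~P\u{a}unescu, F.~R\u{a}dulescu, and A.~Thom.
The Bessis--Moussa--Villani conjecture in finite von Neumann algebras.
arXiv:2611.23122, 2026.

\bibitem{Sta13}
H.~R. Stahl.
Proof of the BMV conjecture.
\emph{Acta Math.} 211 (2013).

\bibitem{Tro26}
J.~A. Tropp.
Comparison theorems for the extreme eigenvalues of a random symmetric matrix.
arXiv:2603.04365, 2026.

\bibitem{Tro26b}
J.~A. Tropp.
Universality laws for random matrices via exchangeable counterparts.
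arXiv:2603.05803, 2026.

\end{thebibliography}

\end{document}
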